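# A Short Proof of the Poisson Limit for Point Processes under Geometric Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owada and Adler proved that rare geometric configurations of $k$ points in a Poisson sample converge, after normalisation, to a Poisson random measure. We give a short proof of their general theorem. The Mecke formula shows that the Laplace functional of the configurations satisfies the Poisson differential equation, up to an error bounded by a constant times the expected number of overlapping configurations. Integrating this equation gives the limit. No Poisson approximation theorem, dependency graph, correlation inequality or de-Poissonisation is used. The limit theorems for heavy and light tailed densities then need only one integral each.

## 1. Introduction

This note concerns a theorem that connects Extreme Value Theory with Topological Data Analysis.

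A large sample from a density with unbounded support has outliers, and some of them fall close together. If nearby points are joined into a graph or a Čech complex, these small groups create cycles unrelated to the shape being sampled. Adler, Bobrowski and Weinberger [1] named this effect *crackle*. Owada and Adler [11] described it by a point process with one atom for each $k$-tuple of prescribed shape, and showed that this process has a Poisson limit. Their main result, Theorem 2.1 of [11], is stated under abstract conditions, which they then verify for two classes of densities.

Poisson limits for rare $k$-tuples go back to Silverman and Brown [15] and Barbour and Eagleson [3], and a point process version appears in [6]. The proof in [11] has four main ingredients: Kallenberg's criterion, two lemmas that count index tuples and fix the sample size, the Chen–Stein bound of Arratia, Goldstein and Gordon [2], and a comparison of Poisson laws.

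More recent theorems give rates of convergence and could replace much of that argument, but their own proofs are substantial. Schulte and Thäle [14] use Malliavin calculus, Decreusefond, Schulte and Thäle [7] use Stein's method with Glauber dynamics, and Bobrowski, Schulte and Yogeshwaran [5] use Stein's method with Palm couplings. Pianoforte and Schulte [12] avoid Stein's method. They combine the Mecke formula with the recursion for Poisson probabilities, a subsequence argument and a reduction to a ring of test sets. Their approach is the closest to ours in aim.

The closest in technique is Janson's proof of his lower tail inequality [8]. The idea of differentiating a Laplace transform, and splitting off the terms that overlap a given one, is taken from there. Tikhomirov [16] used a similar differential equation for characteristic functions. A Poisson process form of Janson's inequality is derived by discretisation in [10, Section 6.3].

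Our observation is that, for a Poisson sample, the terms *not* overlapping a given tuple factor out exactly. The resulting two-sided estimate, Lemma 5.1, takes a few lines and applies directly to the Laplace functional. We treat the index marks by the standard device of giving each point an arrival time. Apart from the Mecke formula, whose proof we include, the general theorem uses only the Glivenko–Cantelli theorem and the Laplace functional criterion for weak convergence.

Section 2 states the general theorem. Sections 3 and 4 treat heavy and light tails. All proofs are in the Appendix, and Section 5.1 contains the whole proof of the main theorem. The following notation is used throughout.

| Symbol | Meaning |
|---|---|
| $\mathcal P_n$, $m_n$ | Poisson sample with intensity $nf$, and its size |
| $\mathbf i$ | Index tuple $1\le i_1<\dots<i_k\le m_n$ |
| $\mathcal X_{\mathbf i}$, $\mathcal X_j$ | $(X_{i_1},\dots,X_{i_k})$ and $(X_1,\dots,X_j)$ |
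| $L_k$ | $\{t\in[0,1]^k:t_1<\dots<t_k\}$ |
| $\lambda_k$ | Uniform probability measure on $L_k$ |
| $C_c^+(E)$ | Non-negative continuous functions with compact support |
| $\mu(u)$ | $\int u\,d\mu$ |
| $\epsilon_x$ | Dirac measure at $x$ |

## 2. Point Process Convergence: General Theory

### 2.1. Point clouds and indicators

Fix $k\ge2$. Let $X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$ with spherically symmetric density $f$. Let $m_n$ be an independent Poisson variable with mean $n$, and put $\mathcal P_n=\{X_1,\dots,X_{m_n}\}$.

The geometric constraint is a measurable, shift invariant function $h:(\mathbb R^d)^k\to\{0,1\}$. We assume that, for some $M<\infty$,
$$h(0,y_1,\dots,y_{k-1})=0\quad\text{whenever }\max_i\|y_i\|>M. \tag{2.1}$$
For a non-increasing sequence $r_n>0$, set $h_n(\mathbf x)=h(\mathbf x/r_n)$. For a $k$-tuple $\mathcal X$ in a finite set $\mathcal Y$, set
$$g_n(\mathcal X,\mathcal Y)=h_n(\mathcal X)\,\mathbf 1\{\text{no point of }\mathcal Y\setminus\mathcal X\text{ is within distance }r_n\text{ of }\mathcal X\}.$$
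One may also require in $g_n$ that the geometric graph on $\mathcal X$ be connected. Theorem 2.1 is unaffected, since its proof uses only $g_n\le h_n$. In the later results, connectedness should then be made part of $h$.

### 2.2. The point processes

Given constants $c_{k,n}>0$ and $d_{k,n}\in\mathbb R$, normalise a point by
$$x^{(n)}=\frac{x-d_{k,n}S(x)}{c_{k,n}},$$
where $S(x)$ is $x/\|x\|$ with each coordinate replaced by its absolute value. Tuples are normalised point by point.

Let $E_j\subset[-\infty,\infty]^{dj}$ be locally compact state spaces. The two choices made in [11] are
$$E_j=[-\infty,\infty]^{dj}\setminus\{\mathbf 0\}\qquad\text{and}\qquad E_j=(-\infty,\infty]^{dj}. \tag{2.2}$$
On $E_k\times L_k$ define
$$N_n=\sum_{\mathbf i}h_n(\mathcal X_{\mathbf i})\,\epsilon_{(\mathcal X^{(n)}_{\mathbf i},\,\mathbf i/m_n)},\qquad
\widetilde N_n=\sum_{\mathbf i}g_n(\mathcal X_{\mathbf i},\mathcal P_n)\,\epsilon_{(\mathcal X^{(n)}_{\mathbf i},\,\mathbf i/m_n)}.$$
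Atoms outside the state space are discarded, and test functions are extended by zero.

We make explicit two conventions of [11]. First, tuples are treated there as sets, so $h$ and $E_k$ are invariant under permutations of the $k$ points. Second, for compact $K\subset E_k$ and $1\le l<k$, the set
$$\{\mathbf x:(x_1,\dots,x_k)\in K,\ (x_1,\dots,x_l,x_{k+1},\dots,x_{2k-l})\in K\} \tag{2.3}$$
lies in a compact subset of $E_{2k-l}$. This property is used in the proof in [11], and it holds for both choices in (2.2).

### 2.3. The general theorem

Let $\mathcal P_n'$ be an independent copy of $\mathcal P_n$, and define measures on $E_k$ by
$$\mu_n=\frac{n^k}{k!}\,\mathbb P\{h_n(\mathcal X_k)=1,\ \mathcal X_k^{(n)}\in\cdot\},\qquad
\widetilde\mu_n=\frac{n^k}{k!}\,\mathbb P\{g_n(\mathcal X_k,\mathcal X_k\cup\mathcal P_n')=1,\ \mathcal X_k^{(n)}\in\cdot\}.$$
Since $\binom nk\sim n^k/k!$, the three conditions of [11] read as follows.

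**(V)** *Vague convergence.* $\mu_n\to\nu_k$ vaguely, for a Radon measure $\nu_k$ on $E_k$.

**(S)** *Sparsity.* For $1\le l<k$ and every compact $K'\subset E_{2k-l}$,
$$n^{2k-l}\,\mathbb P\{h_n(\mathcal X_k)=h_n(X_1,\dots,X_l,X_{k+1},\dots,X_{2k-l})=1,\ \mathcal X^{(n)}_{2k-l}\in K'\}\to0.$$

**(I)** *Isolation.* $\widetilde\mu_n\to\nu_k$ vaguely.

We shall need less than (S). For compact $K\subset E_k$, call $\mathbf i$ a *$K$-tuple* if $h_n(\mathcal X_{\mathbf i})=1$ and $\mathcal X_{\mathbf i}^{(n)}\in K$. Let $C_n(K)$ be the number of $K$-tuples that share an index with another $K$-tuple.

**(O)** *Few overlaps.* $\mathbb E\,C_n(K)\to0$ for every compact $K\subset E_k$.

Let $N$ be a Poisson random measure with intensity $\nu_k\times\lambda_k$. We write $\Rightarrow$ for weak convergence in the space of Radon point measures on $E_k\times L_k$.

**Theorem 2.1** ([11, Theorem 2.1]). *If (V) and (S) hold, then $N_n\Rightarrow N$. If (I) holds as well, then $\widetilde N_n\Rightarrow N$.*

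*Moreover, (S) may be replaced by the weaker condition (O), and then the two conventions of Section 2.2 are not needed.*

In applications, one estimate gives both (O) and (I). Let $p(\mathbf x;r)$ be the integral of $f$ over $\bigcup_iB(x_i;r)$, and put $\kappa=\max(1,2M)$.

**Corollary 2.2.** *Suppose that (V) holds and that, for every compact $K\subset E_k$,*
$$\pi_n(K):=\sup\{\,n\,p(\mathbf x;\kappa r_n):h_n(\mathbf x)=1,\ \mathbf x^{(n)}\in K\}\to0. \tag{2.4}$$
*Then $N_n\Rightarrow N$ and $\widetilde N_n\Rightarrow N$, whether or not $h$ is symmetric.*

**Remark 2.3.** In [11], $\lambda_k$ is called Lebesgue measure on $L_k$. It must be normalised to have mass one, because $\mathbb E N_n(A\times L_k)=\mu_n(A)$. The normalised measure is also the one that arises in the proof of Lemma 6.2 of [11].

**Remark 2.4.** The symmetry of $h$ cannot be dropped from the first part of the theorem, since (S) tests only one pattern of overlap for each $l$. To see this, take $d=1$, $k=3$, $r_n=1$, $d_{k,n}=0$, $c_{k,n}=R=n^{1/3}$, and the first choice in (2.2).

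Let $f$ be proportional to $(1+|x|)^{-6}$ within distance $1/10$ of $10\mathbb Z$, to $(1+|x|)^{-2}$ within distance $1/10$ of $10\mathbb Z\pm1$, and zero elsewhere. Let $h=1$ exactly when $x_3-x_1$ and $x_2-x_3$ both lie in $[1/2,3/2]$. This forces $(X_1,X_3,X_2)$ to be near $(10j-1,10j,10j+1)$ for some $j$, an event whose probability is asymptotic to a constant times $|j|^{-10}$.

As $n^3=R^9$, (V) holds with $\nu_3$ a positive multiple of $|x|^{-10}dx$ on the diagonal. The quantities in (S) are $O(n^5R^{-17})$ and $O(n^4R^{-15})$, and both vanish. However, the expected number of sample points near $10\mathbb Z$ and outside $[-\varepsilon R,\varepsilon R]$ is $O(nR^{-5})\to0$. Hence $N_n\Rightarrow0$.

## 3. Heavy Tail Cases

From now on we write $f(s)$ for the value of $f$ at radius $s$, and $\mathbf y=(y_1,\dots,y_{k-1})$ with $y_0=0$.

Suppose that $f$ is regularly varying at infinity with index $-\alpha$, where $\alpha>d$. Let $R=R_{k,n}\to\infty$ satisfy
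$$n^kr_n^{d(k-1)}R^df(R)^k\to1. \tag{3.1}$$
Take $c_{k,n}=R$, $d_{k,n}=0$ and $E_k=[-\infty,\infty]^{dk}\setminus\{\mathbf 0\}$.

**Theorem 3.1** ([11, Theorem 3.2]). *Both $N_n$ and $\widetilde N_n$ converge weakly to $N$, where*
$$\nu_k(u)=\frac1{k!}\int h(0,\mathbf y)\,d\mathbf y\int_{\mathbb R^d}u(z,\dots,z)\,\|z\|^{-\alpha k}\,dz.$$

## 4. Light Tail Cases

Now let $f(s)=L(s)e^{-\psi(s)}$. Here $\psi$ is $C^2$, $\psi'>0$, $\psi(s)\to\infty$, and $a=1/\psi'$ satisfies $a'(s)\to0$. Assume that, for some $C_0\ge1$ and $\gamma\ge0$,
$$\frac{L(s+a(s)v)}{L(s)}\to1\ \text{ locally uniformly in }v,\qquad \frac{L(st)}{L(s)}\le C_0t^\gamma\ \text{ for }t\ge1\text{ and large }s. \tag{4.1}$$
Let $R=R_{k,n}\to\infty$, write $a_n=a(R)$, and suppose that
$$n^kr_n^{d(k-1)}a_nR^{d-1}f(R)^k\to1. \tag{4.2}$$
Take $c_{k,n}=a_n$, $d_{k,n}=R$ and $E_k=(-\infty,\infty]^{dk}$. Let $\sigma$ be surface measure on $S^{d-1}$, and let $S^{d-1}_+$ be the set of unit vectors with all coordinates positive.

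**Theorem 4.1** ([11, Theorem 4.1]). *Suppose that $a_n/r_n\to c\in[0,\infty]$.*

*(i) Let $c>0$, and suppose that $d\ge2$ or $c=\infty$. Then $N_n$ and $\widetilde N_n$ converge weakly to $N$, where, with $\rho_i=\rho+c^{-1}\langle\theta,y_i\rangle$,*
$$\nu_k(u)=\frac1{k!}\int\!\int_{S^{d-1}_+}\!\int_{\mathbb R}h(0,\mathbf y)\,u(\rho_0\theta,\dots,\rho_{k-1}\theta)\,e^{-(\rho_0+\dots+\rho_{k-1})}\,d\rho\,\sigma(d\theta)\,d\mathbf y.$$

*(ii) If $c=0$, both processes converge to zero in probability.*

**Remark 4.2.** The formula printed in [11] restricts $\rho$ to $(0,\infty)$. It agrees with ours on $[0,\infty]^{dk}$, the region used there for Betti numbers. The assumption $d\ge2$ appears in the abstract of [11], and both proofs of (i) need it when $c<\infty$. In (ii), [11] also assumes that $a$ is eventually non-increasing, which we do not need.

## 5. Appendix

### 5.1. Proof of Theorem 2.1

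We may realise $m_n$ as the number of arrivals $T_1<T_2<\cdots$ in $[0,1]$ of a rate $n$ Poisson process independent of the $X_i$. Put
$$\eta=\{(X_i,T_i):i\le m_n\},\qquad T_{\mathbf i}=(T_{i_1},\dots,T_{i_k}),$$
and let $\eta^{\mathbf i}$ be $\eta$ with the $k$ points indexed by $\mathbf i$ removed. The Mecke formula [9, Theorem 4.4] says that, for measurable $G\ge0$,
$$\mathbb E\sum_{\mathbf i}G(\mathcal X_{\mathbf i},T_{\mathbf i},\eta^{\mathbf i})=\frac{n^k}{k!}\,\mathbb E\,G(\mathcal X_k,U,\eta'). \tag{5.1}$$
Here $U$ has law $\lambda_k$, $\eta'$ is a copy of $\eta$, and $\mathcal X_k,U,\eta'$ are independent.

Indeed, given $m_n=m$, the set $\eta$ is distributed as $m$ i.i.d. points with uniform times. Any $k$ of these, listed in order of time, have the law of $(\mathcal X_k,U)$ and are independent of the other $m-k$. Summing over $m$ with $\mathbb P\{m_n=m\}\binom mk=\frac{n^k}{k!}\mathbb P\{m_n=m-k\}$ gives (5.1).

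**Lemma 5.1.** *Let $Y_{\mathbf i}=y(\mathcal X_{\mathbf i},T_{\mathbf i})$ for a measurable function $y$ with values in $[0,b]$, and let $W=\sum_{\mathbf i}Y_{\mathbf i}$. Let $C$ count the $\mathbf i$ with $Y_{\mathbf i}>0$ that share an index with some $\mathbf j\ne\mathbf i$ having $Y_{\mathbf j}>0$. Then*
$$0\le\mathbb Ee^{-W}-\exp\Big\{-\mathbb E\sum_{\mathbf i}(1-e^{-Y_{\mathbf i}})\Big\}\le b\,\mathbb EC.$$

*Proof.* For $s\in[0,1]$, put
$$F(s)=\mathbb Ee^{-sW},\qquad \Lambda(s)=\mathbb E\sum_{\mathbf i}(1-e^{-sY_{\mathbf i}}).$$
Both can be differentiated under the expectation, since $W\le b\binom{m_n}k$ is integrable.

Let $W_{\mathbf i}$ be the sum of $Y_{\mathbf j}$ over all $\mathbf j$ disjoint from $\mathbf i$. It is the same function of $\eta^{\mathbf i}$ as $W$ is of $\eta$. So (5.1) gives the exact factorisation
$$\mathbb E\sum_{\mathbf i}Y_{\mathbf i}e^{-sY_{\mathbf i}}e^{-sW_{\mathbf i}}=\Lambda'(s)F(s).$$
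Since $F'(s)=-\mathbb E\sum_{\mathbf i}Y_{\mathbf i}e^{-sW}$, it follows that
$$F'(s)+\Lambda'(s)F(s)=\mathbb E\sum_{\mathbf i}Y_{\mathbf i}\big(e^{-s(Y_{\mathbf i}+W_{\mathbf i})}-e^{-sW}\big).$$
The difference $W-(Y_{\mathbf i}+W_{\mathbf i})$ is the sum of $Y_{\mathbf j}$ over those $\mathbf j\ne\mathbf i$ that meet $\mathbf i$. Each summand on the right therefore lies in $[0,b]$, and it vanishes unless $\mathbf i$ is counted by $C$. Thus
$$0\le F'+\Lambda'F\le b\,\mathbb EC.$$
Multiply by $e^{\Lambda(s)-\Lambda(1)}\le1$ and integrate over $[0,1]$, using $F(0)=1$ and $\Lambda(0)=0$. ∎

*Proof of Theorem 2.1.* Fix $\varphi\in C_c^+(E_k\times L_k)$. Let $b=\max\varphi$, and choose a compact $K\subset E_k$ such that $\varphi$ vanishes off $K\times L_k$. Put
$$v(\mathbf x)=\int(1-e^{-\varphi(\mathbf x,t)})\,\lambda_k(dt),$$
so that $v\in C_c^+(E_k)$ and $\mathbb Ee^{-N(\varphi)}=e^{-\nu_k(v)}$. Point processes converge weakly if and only if their Laplace functionals converge at every non-negative continuous function with compact support [13, Proposition 3.19]. So the first goal is $\mathbb Ee^{-N_n(\varphi)}\to e^{-\nu_k(v)}$.

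*Step 1: (S) implies (O).* Enlarge $K$ so that it is permutation invariant. Given two $K$-tuples $\mathbf i,\mathbf j$ with exactly $l$ common indices, list the common indices, then the rest of $\mathbf i$, then the rest of $\mathbf j$. This list determines the pair. The points it indexes satisfy the event in (S), for a compact $K'$ containing the set (2.3).

The expected number of lists of $2k-l$ distinct indices from $\{1,\dots,m_n\}$ is $n^{2k-l}$. Hence $\mathbb EC_n(K)$ is at most the sum over $l$ of the quantities in (S), which tends to zero.

*Step 2: the limit of $N_n$.* Apply Lemma 5.1 with
$$Y_{\mathbf i}=h_n(\mathcal X_{\mathbf i})\,\varphi(\mathcal X^{(n)}_{\mathbf i},T_{\mathbf i}).$$
Then $C\le C_n(K)$, and (5.1) gives $\mathbb E\sum_{\mathbf i}(1-e^{-Y_{\mathbf i}})=\mu_n(v)$. By (O) and (V),
$$\mathbb Ee^{-W}=e^{-\mu_n(v)}+o(1)\to e^{-\nu_k(v)}.$$

The sum $N_n(\varphi)$ differs from $W$ only in having $\mathbf i/m_n$ in place of $T_{\mathbf i}$. Now $i/m_n$ is the value at $T_i$ of the empirical distribution function of $m_n$ uniform variables. So the Glivenko–Cantelli theorem gives $\max_{i\le m_n}|T_i-i/m_n|\to0$ in probability.

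The function $\varphi$ is uniformly continuous, and only $K$-tuples contribute to either sum. Their expected number is $\mu_n(K)$, which is bounded by (V). Therefore $N_n(\varphi)-W\to0$ in probability, and $N_n\Rightarrow N$.

*Step 3: the limit of $\widetilde N_n$.* Choose $u\in C_c^+(E_k)$ with $u\ge\mathbf 1_K$. Since $g_n\le h_n$, formula (5.1), (V) and (I) give
$$\mathbb E\,|N_n(\varphi)-\widetilde N_n(\varphi)|\le b\,(\mu_n-\widetilde\mu_n)(K)\le b\,\big(\mu_n(u)-\widetilde\mu_n(u)\big)\to0.$$
Hence $\widetilde N_n\Rightarrow N$. The conventions of Section 2.2 were used only in Step 1. ∎

*Proof of Corollary 2.2.* By (2.1), a tuple with $h_n=1$ has diameter at most $2Mr_n$. So if a $K$-tuple overlaps another one, or has $g_n=0$, then some further sample point lies within distance $\kappa r_n$ of it. By (5.1), the expected number of such $K$-tuples is at most $\mu_n(K)\pi_n(K)$, which tends to zero. This bounds both $\mathbb EC_n(K)$ and $(\mu_n-\widetilde\mu_n)(K)$, so (O) and (I) hold. ∎

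### 5.2. Proof of Theorem 3.1

From here on, $C$ denotes a constant that does not depend on $n$ and may change from line to line.

Fix $\beta\in(d,\alpha)$ and $\delta>0$. The uniform convergence theorem and Potter's bounds [4, Theorems 1.5.2 and 1.5.6] state that $f(Rs)/f(R)\to s^{-\alpha}$ locally uniformly in $s>0$, and that, for large $R$,
$$f(Rs)/f(R)\le Cs^{-\beta}\quad\text{for all }s\ge\delta. \tag{5.2}$$

Given a compact $K\subset E_k$, choose $\delta$ so that $\max_i\|z_i\|\ge2\delta$ on $K$. Suppose that $h_n(\mathbf x)=1$ and $\mathbf x/R\in K$. Since $r_n/R\to0$, for large $n$ every point within distance $\kappa r_n$ of $\mathbf x$ has norm at least $\delta R$. By (5.2) and (3.1),
$$\pi_n(K)\le Cnr_n^df(R)\sim C(r_n/R)^{d/k}\to0.$$

It remains to check (V). Let $u\in C_c^+(E_k)$ be supported in $K$. Substitute $x_i=Rz_i$, where $z_i=z+r_ny_i/R$ for $0\le i<k$. By shift invariance and (3.1),
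$$\mu_n(u)=\frac{1+o(1)}{k!}\iint h(0,\mathbf y)\,u(z_0,\dots,z_{k-1})\prod_{i=0}^{k-1}\frac{f(R\|z_i\|)}{f(R)}\,dz\,d\mathbf y.$$
For $z\ne0$, the integrand tends to $h(0,\mathbf y)\,u(z,\dots,z)\|z\|^{-\alpha k}$. For large $n$ it vanishes unless every $\|z_i\|\ge\delta$. So (5.2) bounds it by the integrable function $Ch(0,\mathbf y)\|z\|^{-\beta}\mathbf 1\{\|z\|\ge\delta\}$.

Dominated convergence gives (V), and Corollary 2.2 completes the proof. ∎

### 5.3. Proof of Theorem 4.1

Since $a'\to0$, we have $a_n/R\to0$. Put $w_n(\rho)=f(R+a_n\rho)/f(R)$.

**Lemma 5.2.** *We have $w_n(\rho)\to e^{-\rho}$ locally uniformly. For every $B>0$ and all large $n$,*
$$w_n(\rho)\le C(1+|\rho|)^{-d-1}\quad\text{for all }\rho\ge-B.$$

*Proof.* Let $\varepsilon_n=\sup_{s\ge R/2}|a'(s)|$, which tends to zero. For large $n$ and $v\ge-B$, the mean value theorem gives $|a(R+a_nv)/a_n-1|\le\varepsilon_n|v|$. Hence
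$$\psi(R+a_n\rho)-\psi(R)=\int_0^\rho\frac{a_n}{a(R+a_nv)}\,dv\to\rho$$
locally uniformly. With (4.1), this proves the first claim, and also the bound for $\rho\in[-B,0]$.

Put $\varepsilon=1/(d+1+\gamma)$. For $\rho\ge0$ and $\varepsilon_n\le\varepsilon$, the integral is at least $\varepsilon^{-1}\log(1+\varepsilon\rho)$. By (4.1), then,
$$w_n(\rho)\le C_0(1+\rho)^\gamma(1+\varepsilon\rho)^{-(d+1+\gamma)}\le C(1+\rho)^{-d-1}.\qquad∎$$

*Proof of Theorem 4.1.* Write a point as $x=(R+a_n\rho)\theta$ with $\theta\in S^{d-1}$, and call $\rho$ its *height*. The $j$th coordinate of $x^{(n)}$ is at most $\rho|\theta_j|$, with equality if $\theta_j\ge0$. If $\theta_j<0$, it is also at most $-R|\theta_j|/a_n$.

Fix a compact $K\subset E_k$. All coordinates are bounded below on $K$, and some $|\theta_j|$ is at least $d^{-1/2}$. So there is a constant $B$ such that all points of a tuple with $\mathbf x^{(n)}\in K$ have height at least $-B$.

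Let $u\in C_c^+(E_k)$ be supported in $K$. Substitute $x_i=(R+a_n\rho)\theta+r_ny_i$ for $0\le i<k$, and let $\rho_{i,n}$ be the height of $x_i$. By shift invariance and (4.2),
$$\mu_n(u)=\frac{1+o(1)}{k!}\iiint h(0,\mathbf y)\,u(\mathbf x^{(n)})\Big(1+\frac{a_n\rho}R\Big)^{d-1}\prod_{i=0}^{k-1}w_n(\rho_{i,n})\,d\rho\,\sigma(d\theta)\,d\mathbf y.$$
The integrand vanishes unless every $\rho_{i,n}\ge-B$, and $\rho_{0,n}=\rho$. By Lemma 5.2, for large $n$ it is at most
$$C\,h(0,\mathbf y)\,(1+|\rho|)^{-2}\,(1+|\rho_{1,n}|)^{-d-1}. \tag{5.3}$$
Dropping the last factor gives an integrable bound that does not depend on $n$.

Now fix $(\rho,\theta,\mathbf y)$. Since $r_n/R\to0$, we have $x_i/\|x_i\|\to\theta$ and
$$\rho_{i,n}=\rho+\frac{r_n}{a_n}\big(\langle\theta,y_i\rangle+o(1)\big). \tag{5.4}$$

*Proof of (i).* By (5.4), $\rho_{i,n}\to\rho_i$. If $\theta\in S^{d-1}_+$, then $x_i^{(n)}\to\rho_i\theta$. If $\theta$ has a negative coordinate, then that coordinate of $x_0^{(n)}$ tends to $-\infty$, so $u(\mathbf x^{(n)})=0$ eventually. The remaining directions are $\sigma$-null. Lemma 5.2 and dominated convergence now give (V) with the stated $\nu_k$.

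For (2.4), note that $r_n/a_n$ is bounded. Points within distance $\kappa r_n$ of a tuple with $\mathbf x^{(n)}\in K$ therefore have heights bounded below. By Lemma 5.2, $\pi_n(K)\le Cnr_n^df(R)$. By (4.2),
$$\big(nr_n^df(R)\big)^k\sim\frac{r_n}{a_n}\Big(\frac{r_n}R\Big)^{d-1},$$
which tends to zero when $d\ge2$ or $c=\infty$. Corollary 2.2 applies.

*Proof of (ii).* For almost every $(\theta,y_1)$ we have $\langle\theta,y_1\rangle\ne0$, and then $|\rho_{1,n}|\to\infty$ by (5.4). By (5.3) and dominated convergence, $\mu_n(u)\to0$ for every $u\in C_c^+(E_k)$. Hence, for every compact $K$,
$$\mathbb E\widetilde N_n(K\times L_k)\le\mathbb EN_n(K\times L_k)=\mu_n(K)\to0.\qquad∎$$
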